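\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,textwidth=5.45in,textheight=8.4in,centering]{geometry}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathcal P}

\title[Acyclicity of subrack lattices]{Acyclicity of subrack lattices and almost simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

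\begin{document}
\begin{abstract}
It is a question of Heckenberger, Shareshian, and Welker whether the nonempty proper subracks of a finite rack can form an acyclic poset. We show that the order complex of this poset is, up to homotopy, the join of a sphere with one complex for each chief factor of the inner automorphism group, and that only a nonabelian simple chief factor can contribute a rationally acyclic complex. This reduces the question to conjugacy classes in almost simple groups. We then rule out all alternating groups, all groups \(\PSL_2(q)\), the simple Suzuki and Ree groups, and several further families. In particular, the reduced rational homology is nonzero for every union of conjugacy classes in a symmetric group. If the inner automorphism group is solvable, we obtain a nontrivial wedge of spheres of a single dimension. We also give infinitely many simple quandles for which the reduced Euler characteristic vanishes. The question remains open for the other simple groups.
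\end{abstract}
\maketitle

\section{Introduction}

For a finite nonempty rack \(R\), let \(\Delta_R\) be the order complex of the poset of subracks other than \(\varnothing\) and \(R\). If \(k\) is a field or \(\Z\), we say that a finite complex is \(k\)-acyclic when its reduced homology over \(k\) vanishes in every degree, including degree \(-1\). For \(k=\Z\) we simply say acyclic.

Heckenberger, Shareshian, and Welker introduced these complexes, and they asked in \cite[Section~5]{HSW} whether the reduced homology can contain torsion and whether it can vanish altogether. Saki and Faghihi recently produced torsion \cite{SF}. They left the second question open, after reducing it to groups with trivial solvable radical. The usual source of contractible lattices is not available here, since finite subrack lattices are complemented \cite{SK}. Brown posed the parallel question for the poset of cosets in a finite group \cite{Brown}. Shareshian and Woodroofe proved that this poset is never acyclic \cite{SW}, and with Guralnick they obtained the same conclusion over \(\Q\) \cite{GSW}.

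We reduce the acyclicity question to almost simple groups and settle it for several families of such groups. The starting point is a decomposition
\[
\Delta_R\simeq S^{r-2}*\Delta(P_1)*\dots*\Delta(P_t),
\]
where \(r\) is the number of orbits of \(R\) and there is one poset \(P_i\) for each factor in a chief series of the inner automorphism group \(\Inn(R)\). It determines the homotopy type when \(\Inn(R)\) is solvable. In general, we show that \(\Delta(P_i)\) can be \(\Q\)-acyclic only if the chief factor is a nonabelian simple group. Thus a finite rack with acyclic complex exists exactly when, for every prime \(\ell\), some generating union of classes in an almost simple group has an \(\F_\ell\)-acyclic complex.

Our main result, Theorem~\ref{thm:main}, is that the simple chief factor cannot be an alternating group, a group \(\PSL_2(q)\), or any of the other groups listed in Theorem~\ref{thm:cyclic}. No condition is placed on the classes. Neither is there any condition on the chief factors \(T^n\) with \(n\geq2\). The Euler characteristic does not suffice to prove this, since Example~\ref{ex:euler} gives simple quandles with \(\widetilde\chi(\Delta_R)=0\). We therefore combine a fixed point argument with two direct ways of detecting homology.

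We do not obtain a complete answer to the question. Most classical groups, some exceptional groups, and twenty sporadic groups remain. The smallest of them is \(\PSU_3(3)\).

\section{The subgroup poset along a chief series}

A rack is a set \(R\) with an operation \(\triangleright\) for which every map \(L_x:y\mapsto x\triangleright y\) is an automorphism of \((R,\triangleright)\). These maps generate \(\Inn(R)\). All racks below are finite and nonempty. A union of conjugacy classes in a group is a rack under conjugation, and is called a conjugation quandle.

We write \(\Delta(P)\) for the order complex of a poset \(P\). The empty poset gives \(S^{-1}\), which is the unit for the join \(*\). Over a field \(k\), a join is \(k\)-acyclic if and only if one of its factors is. By the universal coefficient theorem, a \(k\)-acyclic finite complex is \(\Q\)-acyclic.

Throughout, \(G\) is a finite group equipped with a list of conjugacy classes \(C_1,\dots,C_r\) which together generate \(G\). Each quotient of \(G\) is equipped with the images of these classes. For a normal subgroup \(N\) of \(G\), put
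\begin{align*}
\PP(G)&=\{H<G:H\text{ meets every }C_i\},\\
\PP(G,N)&=\{H\in\PP(G):HN=G\}.
\end{align*}
Both posets are closed under conjugation and under passing to larger proper subgroups. No member of \(\PP(G)\) is normal in \(G\), because a normal subgroup meeting every \(C_i\) contains a generating set. In particular, every member is nontrivial.

\begin{lemma}[{\cite[Lemma~2.1]{SF}}]\label{lem:SF}
Let \(R\) be a rack with \(r\) orbits under \(G=\Inn(R)\), and equip \(G\) with the images of these orbits under \(x\mapsto L_x\). Then \(\Delta_R\simeq S^{r-2}*\Delta(\PP(G))\). This equivalence also holds if \(G\) is any finite group equipped with \(r\) distinct classes and \(R\) is their union.
\end{lemma}

The next lemma is the analogue for racks of Brown's decomposition of the coset poset \cite{Brown}. The contraction in its proof is modeled on the proof of Lemma~\ref{lem:SF}.

\begin{lemma}\label{lem:join}
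For every normal subgroup \(N\) of \(G\), we have
\[
\Delta(\PP(G))\simeq\Delta(\PP(G/N))*\Delta(\PP(G,N)).
\]
\end{lemma}

\begin{proof}
Let \(Q\) be the poset obtained by placing \(\PP(G/N)\) entirely below \(\PP(G,N)\). Its order complex is the join in the statement. Define an order-preserving map \(f:\PP(G)\to Q\) by \(f(K)=KN/N\) if \(KN<G\), and by \(f(K)=K\) otherwise. By Quillen's fiber lemma \cite[Proposition~1.6]{Quillen}, it is enough to show that \(f^{-1}(Q_{\leq y})\) is contractible for each \(y\in Q\).

If \(y=H/N\in\PP(G/N)\), this fiber has greatest element \(H\). Now let \(y=H\in\PP(G,N)\). The fiber consists of all \(K\in\PP(G)\) such that \(KN<G\) or \(K\leq H\). For such a \(K\), put \(\alpha(K)=KN\cap H\). We claim that \(\alpha(K)\) meets every \(C_i\). Choose \(a\in K\cap C_i\) and \(b\in H\cap C_i\). Since \(G=HN\), we have \(a=b^{hu}\) with \(h\in H\) and \(u\in N\). Then \(b^h=a^{u^{-1}}\) lies in \(KN\cap H\), as claimed.

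The group \(\langle K,\alpha(K)\rangle\) is contained in \(KN\), and it is contained in \(H\) whenever \(K\) is. Hence
\[
K\ \leq\ \langle K,\alpha(K)\rangle\ \geq\ \alpha(K)\ \leq\ H
\]
are comparisons between order-preserving maps from the fiber to itself. They contract the fiber \cite[Theorem~10.11]{Bjorner}.
\end{proof}

Induction now gives the decomposition announced in the introduction.

\begin{theorem}\label{thm:join}
Let \(R\) be a rack with \(r\) orbits, and let \(1=N_0<\dots<N_t=G\) be a chief series of \(G=\Inn(R)\). Put \(P_i=\PP(G/N_{i-1},N_i/N_{i-1})\). Then
\[
\Delta_R\simeq S^{r-2}*\Delta(P_1)*\dots*\Delta(P_t).
\]
\end{theorem}

The following observation is contained in the proof of \cite[Lemma~4.1]{SF}.

\begin{lemma}\label{lem:abelian}
If \(N\) is an abelian minimal normal subgroup of \(G\), then \(\PP(G,N)\) is an antichain, and its cardinality is different from \(1\).
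\end{lemma}

\begin{proof}
For \(H\in\PP(G,N)\), the group \(H\cap N\) is normal in \(HN=G\) and is not \(N\), so it is trivial. Thus all members have the same order. A unique member would be normal in \(G\).
\end{proof}

\begin{corollary}\label{cor:solvable}
In Theorem~\ref{thm:join}, assume that \(G\) is solvable. Let \(I\) be the set of indices \(i\) for which \(P_i\) is nonempty. Then \(\Delta_R\) is homotopy equivalent to a wedge of \(\prod_{i\in I}(|P_i|-1)\) spheres of dimension \(r+|I|-2\). In particular, its reduced integral homology is nonzero and torsion-free.
\end{corollary}

\begin{proof}
For \(i\in I\), the complex \(\Delta(P_i)\) is a wedge of \(|P_i|-1\geq1\) copies of \(S^0\). For \(i\notin I\), it is \(S^{-1}\).
\end{proof}

\section{Reduction to almost simple groups}

We use a standard fixed point argument, which goes back to Oliver \cite{Oliver}. It is applied to coset posets in \cite{GSW}, where it is also combined with invariable generation. We count \(1\) as a prime power.

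\begin{lemma}\label{lem:fixed}
Put \(P=\PP(G,N)\), and assume that \(\Delta(P)\) is \(\Q\)-acyclic. If \(E\leq G\) has a cyclic normal subgroup of prime power index, then \(E\) is contained in a member of \(P\).
\end{lemma}

\begin{proof}
Let \(\langle g\rangle\) be normal in \(E\), with index a power of the prime \(\ell\). A chain stabilized by \(g\) is fixed pointwise. Hence the Hopf trace formula gives \(\widetilde\chi(\Delta(P^g))=0\). Counting orbits of the \(\ell\)-group \(E/\langle g\rangle\) on chains, we find that \(\ell\) divides \(\widetilde\chi(\Delta(P^E))\). The empty poset has reduced Euler characteristic \(-1\), so \(E\) normalizes some \(H\in P\). Since \(H\) is not normal in \(G\), the subgroup \(HE\) is proper. It therefore belongs to \(P\).
\end{proof}

If \(T\) is a nonabelian simple chief factor of \(G\), then \(G/C_G(T)\) is an almost simple group. We identify its socle with \(T\).

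\begin{lemma}\label{lem:minimal}
Let \(N\) be a minimal normal subgroup of \(G\), and let \(k\) be a field. If \(\Delta(\PP(G,N))\) is \(k\)-acyclic, then \(N\) is nonabelian simple and \(\Delta(\PP(G/C_G(N),N))\) is \(k\)-acyclic.
\end{lemma}

\begin{proof}
Put \(P=\PP(G,N)\). By Lemma~\ref{lem:abelian}, we have \(N=T_1\times\dots\times T_n\) with the \(T_i\) nonabelian simple. Each member of \(P\) permutes these factors transitively.

Suppose that \(n\geq2\). By a theorem of Kantor, Lubotzky, and Shalev \cite{KLS} and of Guralnick and Malle \cite{GM1}, there are \(x,y\in T_1\) such that \(\langle x,y^v\rangle=T_1\) for every \(v\in T_1\). Choose \(g\in G\) with \(T_1^g=T_2\), and put \(z=xy^g\). Let \(u\) be a power of \(x\) of prime order. Then \(u\) commutes with \(z\), so Lemma~\ref{lem:fixed} gives \(H\in P\) containing both \(z\) and \(u\).

Write \(g=wh\) with \(w\in N\) and \(h\in H\). The elements \(z\) and \(z^{h^{-1}}\) of \(H\cap N\) have first coordinates \(x\) and \(y^w\). Thus \(H\cap N\) projects onto \(T_1\), and \(H\cap T_1\) is normal in \(T_1\). This intersection contains \(u\), so \(T_1\leq H\). Transitivity now gives \(N\leq H\), and hence \(H=G\). This contradiction shows that \(n=1\).

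Let \(\varphi:G\to A=G/C_G(N)\) be the quotient map. Let \(P'\) be the set of \(H\in P\) with \(\varphi(H)=A\). For such an \(H\), the group \(H\cap N\) is normal in \(N\), so \(H\) is a complement to \(N\). It is therefore minimal in \(P\). It is also maximal, since any member above it lies in \(P'\) and is again a complement. Thus \(P'\) consists of isolated vertices. If \(P'\) were nonempty, connectedness would force \(P\) to have a single member, which would be normal in \(G\). Hence \(P'\) is empty.

It follows that \(\varphi\) and \(\varphi^{-1}\) give order-preserving maps between \(P\) and \(\PP(A,N)\). We have \(\varphi(\varphi^{-1}(B))=B\) and \(\varphi^{-1}(\varphi(H))\geq H\). Therefore the two order complexes are homotopy equivalent.
\end{proof}

\begin{theorem}\label{thm:reduction}
Let \(R\) be a rack, put \(G=\Inn(R)\), and let \(k\) be a field. Then \(\Delta_R\) is \(k\)-acyclic if and only if \(G\) has a nonabelian simple chief factor \(T\) such that \(\Delta(\PP(A,T))\) is \(k\)-acyclic, where \(A=G/C_G(T)\). In that case the image \(R'\) of \(R\) in \(A\) is a conjugation quandle for which \(\Delta_{R'}\) is \(k\)-acyclic.
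\end{theorem}

\begin{proof}
If \(\Delta_R\) is \(k\)-acyclic, then so is one of the complexes \(\Delta(P_i)\) in Theorem~\ref{thm:join}. Apply Lemma~\ref{lem:minimal} to \(G/N_{i-1}\). Conversely, Lemmas~\ref{lem:SF} and~\ref{lem:join} show that \(\Delta(\PP(A,T))\) is, up to homotopy, a join factor of both \(\Delta_R\) and \(\Delta_{R'}\).
\end{proof}

Over \(\Z\), a join can be acyclic although none of its factors is. This accounts for the form of the next statement.

\begin{corollary}\label{cor:equivalence}
A finite rack \(R\) with acyclic \(\Delta_R\) exists if and only if, for every prime \(\ell\), there is a generating union \(R_\ell\) of conjugacy classes in a finite almost simple group such that \(\Delta_{R_\ell}\) is \(\F_\ell\)-acyclic.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem~\ref{thm:reduction}. Assume that it holds, and let \(G_\ell\) be the almost simple group generated by \(R_\ell\). The reduced integral homology of \(\Delta_{R_2}\) is finite. Let \(\Lambda\) consist of \(2\) and the primes dividing its order. Put \(G=\prod_{\ell\in\Lambda}G_\ell\), and let \(R\) be the union of the \(R_\ell\), each placed in its own factor. Each \(G_\ell\) is a quotient of \(G\), and adjoining the identity class does not change \(\PP(G_\ell)\). Hence \(\Delta(\PP(G_\ell))\) is a join factor of \(\Delta_R\) for each \(\ell\in\Lambda\). This factor is \(\F_\ell\)-acyclic, and the factor for \(2\) is also \(\F_\ell\)-acyclic for all primes \(\ell\notin\Lambda\). So \(\Delta_R\) is \(\F_\ell\)-acyclic for every prime, and it is therefore acyclic.
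\end{proof}

\section{Groups with a cyclic Sylow subgroup}\label{sec:cyclic}

From now on, \(A\) is an almost simple group with socle \(T\), equipped with any generating list of classes, and \(P=\PP(A,T)\). No member of \(P\) contains \(T\). In this section we associate a graph to \(\Delta(P)\) and use the fact that a finite group acting on a tree has a fixed point. Arguments of this kind appear in the work of Oliver and Segev on acyclic \(2\)-complexes \cite{OS}.

\begin{lemma}\label{lem:tree}
Let \(S\) be a nontrivial subgroup of a cyclic Sylow subgroup of \(T\). Assume that every member of \(P\) containing \(S\) normalizes \(S\), and put
\[
L_S=\{K\in P:K\leq N_A(S)\text{ and }S\not\leq K\}.
\]
If \(\Delta(P)\) is \(\Q\)-acyclic, then \(N_T(S)\) stabilizes a connected component of \(\Delta(L_S)\).
\end{lemma}

\begin{proof}
Let \(\mathcal S\) be the set of subgroups of \(T\) of order \(|S|\). These are conjugate in \(T\). The only one contained in \(N_A(S)\) is \(S\), since a second would generate with \(S\) a noncyclic group of prime power order. By Lemma~\ref{lem:fixed}, some member of \(P\) contains \(S\). Hence \(N_A(S)\in P\).

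For \(S'\in\mathcal S\), let \(Y_{S'}\) be the cone \(\Delta(P_{\leq N_A(S')})\). Let \(P_0\) consist of the members of \(P\) which contain no element of \(\mathcal S\). A chain not contained in \(P_0\) lies in exactly one of the cones. Also, \(Y_{S'}\cap\Delta(P_0)=\Delta(L_{S'})\). With rational coefficients, the Mayer--Vietoris sequence therefore contains the map
\[
\partial:\bigoplus_{S'\in\mathcal S}H_0(\Delta(L_{S'}))\longrightarrow
H_0(\Delta(P_0))\oplus\bigoplus_{S'\in\mathcal S}H_0(Y_{S'}).
\]
Since \(\Delta(P)\) is \(\Q\)-acyclic, \(\partial\) is injective and its cokernel is one-dimensional.

Form a bipartite graph whose vertices are the elements of \(\mathcal S\) and the components of \(\Delta(P_0)\). Each component of \(\Delta(L_{S'})\) gives an edge from \(S'\) to the component of \(\Delta(P_0)\) containing it. The boundary map of this graph is \(\partial\), so the graph is a tree. The group \(T\) acts on it and preserves the bipartition. Thus \(T\) fixes a vertex \(v\), and \(v\notin\mathcal S\) because \(T\) is simple. Now \(N_T(S)\) fixes the path from \(S\) to \(v\). The first edge of that path is the required component.
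\end{proof}

\begin{lemma}\label{lem:affine}
Let \(S\leq T\) be a nontrivial cyclic Sylow \(s\)-subgroup of \(A\), and let \(S_0\) be its subgroup of order \(s\). Assume that
\begin{enumerate}
\item every member of \(P\) containing \(S\) normalizes \(S\), and
\item no member of \(L_S\) centralizes \(S_0\).
\end{enumerate}
Then \(\Delta(P)\) is not \(\Q\)-acyclic.
\end{lemma}

\begin{proof}
By the Schur--Zassenhaus theorem, \(S/\Phi(S)\) has a complement in \(N_A(S)/\Phi(S)\). The action on its cosets is an action of \(N_A(S)\) on \(\F_s\) by affine maps, in which \(S\) induces all the translations.

Let \(K\in L_S\). Then \(K\cap S\leq\Phi(S)\), so \(K\) acts through a group of order prime to \(s\) and fixes a point of \(\F_s\). An automorphism of \(S\) is trivial on \(S/\Phi(S)\) exactly when it is trivial on \(S_0\). By (2), the action of \(K\) is therefore nontrivial, and its fixed point is unique. Comparable members of \(L_S\) have the same fixed point. Thus each component of \(\Delta(L_S)\) determines a point of \(\F_s\), and \(S\) stabilizes no component. Apply Lemma~\ref{lem:tree}.
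\end{proof}

Condition (1) holds if \(N_T(S)\) is the only maximal subgroup of \(T\) containing \(S\). Indeed, if \(S\leq H\in P\), then \(S\) is a normal Sylow subgroup of \(H\cap T\), and so it is normal in \(H\).

\begin{theorem}\label{thm:cyclic}
The complex \(\Delta(P)\) is not \(\Q\)-acyclic if the simple group \(T\) is one of the following.
\begin{enumerate}
\item[(a)] \(\PSL_2(q)\), where for \(q=9\) we assume that \(A\not\leq S_6\).
\item[(b)] \(\PSL_n(q)\), where \(n\) is an odd prime and \(q\) is not a square.
\item[(c)] \(\PSU_n(q)\), where \(n\) is an odd prime and \((n,q)\ne(3,3),(3,5),(5,2)\).
\item[(d)] \({}^2B_2(q)\), \({}^3D_4(q)\), \({}^2G_2(q)\) with \(q>3\), or \({}^2F_4(q)\) with \(q>2\).
\item[(e)] \(J_1\), \(M_{23}\), \(Ly\), \(J_4\), \(Fi_{24}'\), or the Baby Monster.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Dickson's list of the subgroups of \(\PSL_2(q)\) \cite[II.8.27]{Huppert}. For the groups in (d) and (e), we use the lists of maximal subgroups in \cite[Chapters~4 and~5]{Wilson}. For \({}^2F_4(8)\), one must add subgroups \(\PGL_2(13)\) \cite{Craven}, which play no role below.

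First let \(T\) be as in (e), and take \(s=19,23,67,43,29,47\), respectively. Then \(S\) has order \(s\), the only maximal subgroup of \(T\) containing it is \(N_T(S)\), and \(C_A(S)=S\) \cite{Atlas}. The same statements hold for \(T=\PSL_2(p)\), with \(p\geq5\) prime and \(s=p\). A member of \(L_S\) centralizing \(S\) would be trivial. Thus Lemma~\ref{lem:affine} applies. This also covers \(\PSL_2(4)\) and \(\PSL_3(2)\).

Next let \(T=\PSL_2(8)\), and let \(S\) have order \(3\). Every proper subgroup of \(T\) containing \(S\) lies in the dihedral group \(N_T(S)\) of order \(18\), and has \(S\) as its only subgroup of order \(3\). Hence Lemma~\ref{lem:tree} applies. The group \(N_A(S)\) acts faithfully on \(\Z/9\Z\) by affine maps, and its subgroup of order \(9\) in \(T\) acts by translations. A member of \(L_S\) contains no nonidentity translation. If its order is even, it has a unique fixed point. Otherwise it is generated by \(x\mapsto4x+b\) with \(3\mid b\), and its fixed points form one residue class modulo \(3\). So each component of \(\Delta(L_S)\) determines a residue class modulo \(3\), and \(N_T(S)\) stabilizes no component.

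In the remaining cases, write \(q=p^e\) with \(p\) prime, and define \(m\) by the following table. The first row includes \(n=2\).
\[
\begin{array}{c|c|c}
T&m&|Z|\\ \hline
\PSL_n(q)&n&(q^n-1)/(q-1)\\
\PSU_n(q)&2n&(q^n+1)/(q+1)\\
{}^2B_2(q)&4&q+1\pm\sqrt{2q}\\
{}^2G_2(q)&6&q+1\pm\sqrt{3q}\\
{}^3D_4(q)&12&q^4-q^2+1\\
{}^2F_4(q)&12&q^2+q+1\pm\sqrt{2q}\,(q+1)
\end{array}
\]
We have \(me\geq3\) and \(p^{me}\ne2^6\). By Zsigmondy's theorem, there is a prime \(s\) modulo which \(p\) has order \(me\). Call such primes primitive. They satisfy \(s\equiv1\pmod{me}\) and do not divide \(|\Out(T)|\). A Sylow \(s\)-subgroup \(S\) lies in a cyclic maximal torus \(Z\) of the group of inner-diagonal automorphisms of \(T\). The order of \(Z\) is given in the table, with the sign determined by \(s\).

We verify condition (1) of Lemma~\ref{lem:affine} for a suitable primitive prime. In (d), the only maximal subgroups of order divisible by \(s\) are the conjugates of \(N_T(Z)\). In (a) with \(q\ne9\), we can arrange that \(|S|>5\). This is automatic for \(e\geq3\). For \(e=2\), it holds because \((p^2+1)/2\) is a product of primitive primes and exceeds \(5\). Every proper subgroup of \(T\) containing \(S\) is then cyclic or dihedral. If \(q=9\) and \(A\not\leq S_6\), then \(A\) interchanges the two \(T\)-classes of subgroups \(A_5\). So \(H\cap T\not\cong A_5\) for \(H\in P\), and (1) holds with \(s=5\).

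In (b) and (c), we can arrange that \(|S|>2n+1\). This is automatic for \(e>1\). For \(e=1\), the number \(|Z\cap T|\) is a product of primitive primes, each at least \(2n+1\). It equals \(2n+1\) only for \(\PSL_3(2)\) and the three excluded unitary groups. We now use the following case of \cite[Theorem~2.2]{GM2}, which rests on \cite{GPPS}. Let \(n\) be an odd prime, and let \(Q\) be a prime power of order \(n\) modulo \(s\). A subgroup of \(\GL_n(Q)\) with an \(s\)-element of order greater than \(2n+1\) either lies in a conjugate of \(\Gamma\mathrm L_1(Q^n)\), or normalizes a classical group over a subfield in its natural representation. Take \(Q=q\) in (b) and \(Q=q^2\) in (c). Since \(s\) is primitive, it does not divide the order of the normalizer of any classical group properly contained in \(T\). Thus every proper subgroup of \(T\) containing \(S\) is of the first type, and it normalizes \(S\).

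To verify (2), we first show that \(C_{\Aut(T)}(S_0)=Z\). The index of \(Z\) in \(N_{\Aut(T)}(S_0)\) is \(me\), except in (b), where it is \(2me\). A generator \(x\) of \(S_0\) is regular semisimple with connected centralizer. Hence the standard Frobenius automorphism sends \(x\) to a conjugate of \(x^p\), and the normalizer induces on \(S_0\) an automorphism of order \(me\). In (b), the inverse-transpose map sends \(x\) to a conjugate of \(x^{-1}\). Since \(me\) is odd in this case, \(-1\) is not a power of \(p\) modulo \(s\). Thus in all cases \(N_{\Aut(T)}(S_0)/Z\) acts faithfully on \(S_0\).

No nonidentity element of \(Z\) normalizes a nontrivial \(p\)-subgroup of \(T\). In (a), (b), and (c), such an element acts irreducibly on the natural module, since \(n\) is prime, whereas the normalizer of a \(p\)-subgroup preserves its fixed space. In (d), the order of \(Z\) is prime to that of every proper parabolic subgroup, and the assertion follows from the Borel--Tits theorem \cite[Theorem~3.1.3]{GLS}.

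Suppose that \(\Delta(P)\) is \(\Q\)-acyclic. By Lemma~\ref{lem:fixed}, some \(H\in P\) contains a Sylow \(p\)-subgroup \(U\) of \(T\). By Tits's lemma \cite[Theorem~2.6.7]{GLS}, the group \(H\cap T\) lies in a proper parabolic subgroup. The unipotent radical of that subgroup is contained in \(U\), so \(O_p(H\cap T)\) is a nontrivial normal subgroup of \(H\). Choose a class \(C_i\ne\{1\}\). It meets \(H\), so each of its elements normalizes a nontrivial \(p\)-subgroup of \(T\). Hence \(C_i\cap Z=\varnothing\), and no member of \(P\) centralizes \(S_0\). This contradicts Lemma~\ref{lem:affine}.
\end{proof}

The homology found in Theorem~\ref{thm:cyclic} can be invisible to the Euler characteristic. The following count can also be deduced from Hall's computation of the M\"obius function of \(\PSL_2(p)\) \cite{Hall}.

\begin{example}\label{ex:euler}
Let \(p\equiv17\pmod{40}\) be prime, and let \(R\) be the class of involutions in \(T=\PSL_2(p)\). This quandle is simple \cite{Joyce}. Put \(g=|T|\) and \(v=|R|\). Each involution commutes with \(c=(p-1)/2\) others, and \(vc=g/2\). Thus there are \(g/12\) four-groups. Their normalizers are the \(g/12\) subgroups isomorphic to \(S_4\). Every other proper subgroup generated by at least two involutions is dihedral.

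By the crosscut theorem \cite[Theorem~10.8]{Bjorner}, \(\widetilde\chi(\Delta_R)\) is the sum of \((-1)^{|X|-1}\) over the subsets \(X\subseteq R\) which do not generate \(T\). The sets with at most one element contribute \(v-1\).

The maximal cyclic subgroups \(Z\) of \(T\) partition its nonidentity elements. The involutions outside \(Z\) which invert \(Z\) form one coset of \(Z\), and any two distinct involutions lie in exactly one such coset. The subsets of these cosets with at least two elements therefore contribute \(\sum_Z(1-|Z|)=1-g\).

Any other set generating a dihedral group consists of an involution and at least two further involutions commuting with it. The first involution is determined by the set, unless the set generates a four-group. These sets contribute \(v(c-1)-2g/12\).

Finally, M\"obius inversion shows that the sets generating a given \(S_4\) contribute \(-\sum\mu(H,S_4)\), where \(H\) runs over the subgroups of odd order. This is \(-(-12+4)=8\). Hence
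\[
\widetilde\chi(\Delta_R)=(v-1)+(1-g)+\Bigl(\frac g2-v-\frac g6\Bigr)+\frac{8g}{12}=0.
\]
By Theorems~\ref{thm:reduction} and~\ref{thm:cyclic}, the reduced rational homology of \(\Delta_R\) is nevertheless nonzero.
\end{example}

\section{Alternating groups}

We keep the notation \(P=\PP(A,T)\), now with \(T=A_n\). For \(A\leq S_n\), we detect homology by recording the orbits of the members of \(P\) on \(\{1,\dots,n\}\). The cycle in the next lemma comes from the work of Ehrenborg with Jung and with Hedmark on filters in the partition lattice \cite{EJ,EH}. What has to be shown here is that it survives when the transitive subgroups are added.

\begin{lemma}\label{lem:cocycle}
Let \(A\) be \(A_n\) or \(S_n\). Suppose that some \(H^*\in P\) has orbits \(B_0,\dots,B_d\), with \(d\geq1\) and \(|B_0|\geq2\), and that no member of \(P\) has a strictly finer orbit partition. Put \(U_j=B_0\cup\dots\cup B_j\), and let \(\pi_j\) be the partition with blocks \(U_j,B_{j+1},\dots,B_d\). Assume that no transitive member of \(P\) has subgroups with each of the orbit partitions \(\pi_0,\dots,\pi_{d-1}\). Then \(\widetilde H_{d-1}(\Delta(P);\Q)\ne0\).
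\end{lemma}

\begin{proof}
Define a cochain \(f\) on \(\Delta(P)\) as follows. Its value on \(H_0<\dots<H_{d-1}\) is \(1\) if each \(H_j\) has orbit partition \(\pi_j\), and it is \(0\) otherwise. We claim that \(f\) is a cocycle. Consider a chain of \(d+1\) subgroups having a face on which \(f\) is nonzero. The orbit partition of the additional subgroup is comparable with every \(\pi_j\). It is not strictly finer than \(\pi_0\), and by hypothesis it is not the one-block partition \(\pi_d\). Since \(\pi_{j+1}\) covers \(\pi_j\) in the partition lattice, it equals one of \(\pi_0,\dots,\pi_{d-1}\). So \(f\) is nonzero on exactly two faces, obtained by omitting adjacent terms. Their contributions to the coboundary cancel.

Fix \(\omega\in B_0\). Let \(\Gamma\) be the order complex of the poset of subsets of \(\{1,\dots,n\}\) which contain \(\omega\) and have one of the sizes \(|U_0|,\dots,|U_{d-1}|\). On deleting \(\omega\), we obtain a rank selection of the Boolean lattice on \(n-1\) points, with all selected ranks between \(1\) and \(n-2\). The dimension of \(\widetilde H_{d-1}(\Gamma;\Q)\) is the number of permutations of \(n-1\) points having these ranks as descent set \cite[Section~3.4]{Wachs}. This number is positive. The group \(S_{n-1}\) is transitive on the facets of \(\Gamma\). Hence there is a reduced \((d-1)\)-cycle \(z\) in which the facet \(\sigma=\{U_0,\dots,U_{d-1}\}\) has nonzero coefficient.

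For a nonempty face \(\tau\) of \(\Gamma\), let \(A_\tau\) be the subgroup of \(A\) stabilizing every set in \(\tau\). The stabilizer of \(\sigma\) in \(S_n\) contains a transposition, so every facet is the image of \(\sigma\) under an element of \(A_n\). Thus \(A_\tau\) contains a conjugate of \(H^*\) in \(A\). It is intransitive, so \(A_\tau\in P\).

The orbits of \(A_\tau\) are the successive differences in the chain obtained from \(\tau\) by adjoining \(\varnothing\) and \(\{1,\dots,n\}\). Indeed, this could fail only if \(A=A_n\), one difference had size \(2\), and all the others had size \(1\). But then \(A_\tau\) would be trivial.

The map \(\tau\mapsto A_\tau\) reverses inclusion, so it carries the barycentric subdivision of \(z\) to a reduced cycle \(z'\) of \(\Delta(P)\). A chain of faces \(\tau_0\supset\dots\supset\tau_{d-1}\) contributes to \(f(z')\) precisely when each \(A_{\tau_j}\) has orbit partition \(\pi_j\). The orbit of \(\omega\) under \(A_{\tau_j}\) is the smallest set in \(\tau_j\). Hence the only contributing chain is given by \(\tau_j=\{U_j,\dots,U_{d-1}\}\). Up to sign, \(f(z')\) is therefore the coefficient of \(\sigma\) in \(z\). Since \(f\) is a cocycle, \(z'\) is not a boundary.
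\end{proof}

\begin{theorem}\label{thm:alternating}
If \(T=A_n\) with \(n\geq5\), then \(\Delta(P)\) is not \(\Q\)-acyclic.
\end{theorem}

\begin{proof}
Suppose that \(\Delta(P)\) is \(\Q\)-acyclic. If \(A\not\leq S_n\), then \(n=6\) and Theorem~\ref{thm:cyclic}(a) gives a contradiction. So \(A\leq S_n\).

We first treat the case in which there is an odd prime \(p\), with \(n/2<p<n\), such that
\begin{equation}\label{eq:jordan}
\text{no transitive member of }P\text{ has order divisible by }p.
\end{equation}
Such a prime exists whenever \(n\ne6\). For \(n\geq8\), Bertrand's postulate gives a prime with \(n/2<p\leq n-3\). A transitive group of order divisible by \(p\) contains a \(p\)-cycle and is primitive. By Jordan's theorem \cite[Theorem~3.3E]{DM}, it contains \(A_n\). For \(n=5\) and \(n=7\), the lists of transitive groups give the same conclusion with \(p=3\) and \(p=5\).

Let \(a\) be a \(p\)-cycle with support \(X\), and let \(b\) be a cycle on the other \(n-p\) points. Choose an odd permutation \(t\) of \(X\) which normalizes \(\langle a\rangle\) and has \(2\)-power order. One may take the \(2\)-part of a \((p-1)\)-cycle in the normalizer. Put \(E=\langle a,b\rangle\) if \(b\) is even, and \(E=\langle a,bt\rangle\) otherwise. Then \(E\leq A_n\), and its orbits are \(X\) and the complement of \(X\). The element \(a\) and the odd part of \(b\) generate a cyclic normal subgroup of \(2\)-power index in \(E\). By Lemma~\ref{lem:fixed}, some member of \(P\) contains \(E\). By \eqref{eq:jordan}, that member has the same two orbits.

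Choose \(H^*\in P\) whose orbit partition is minimal among those refining this one. We order its orbits so that some \(U_j\) has size \(p\). If \(X\) contains an orbit of size at least \(2\), take that orbit as \(B_0\) and list the other orbits in \(X\) next. Otherwise, since \(H^*\ne1\), there is an orbit \(B_0\) outside \(X\) with \(2\leq|B_0|<p\). In this case list the \(p\) points of \(X\) next. A group with an orbit of size \(p\) has order divisible by \(p\). Thus \eqref{eq:jordan} gives the hypothesis of Lemma~\ref{lem:cocycle}, which is a contradiction.

It remains to consider \(n=6\). Regard \(S_5\) as a point stabilizer and \(\PGL_2(5)\) as a transitive subgroup of \(S_6\). If \(A\cap\PGL_2(5)\notin P\), then \eqref{eq:jordan} holds with \(p=5\). If \(A\cap S_5\notin P\), an outer automorphism of \(S_6\) reduces us to the same situation. We may therefore assume that every \(C_i\) meets both \(S_5\) and \(\PGL_2(5)\). Its cycle type is then \(1^6\), \(2^21^2\), \(4\,1^2\), or \(5\,1\).

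By Lemma~\ref{lem:fixed}, some member of \(P\) contains a Sylow \(3\)-subgroup. That member lies in \(S_3\wr S_2\), which has no elements of the last two types. Hence \(A=A_6\), and \(P\) consists of the proper subgroups of even order. Take \(H^*=\langle(1\,2)(3\,4)\rangle\), with its orbits in the order \(\{1,2\},\{3,4\},\{5\},\{6\}\). A transitive group having subgroups with orbit partitions \(\pi_1\) and \(\pi_2\) is \(3\)-transitive, so its order is divisible by \(120\). No proper subgroup of \(A_6\) has this property. Lemma~\ref{lem:cocycle} again gives a contradiction.
\end{proof}

Theorem~\ref{thm:alternating} removes the restriction on \(A\) for \(\PSL_2(9)\cong A_6\). Together with Theorems~\ref{thm:reduction} and~\ref{thm:cyclic}, it proves our main result.

\begin{theorem}\label{thm:main}
Let \(R\) be a finite nonempty rack. Assume that each chief factor of \(\Inn(R)\) which is a nonabelian simple group is alternating or appears in Theorem~\ref{thm:cyclic}. Then \(\widetilde H_*(\Delta_R;\Q)\ne0\). In particular, \(\Delta_R\) is not acyclic over \(\Z\) or over any field.
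\end{theorem}

\begin{corollary}\label{cor:symmetric}
If \(R\) is a nonempty union of conjugacy classes in a finite symmetric or alternating group, then \(\widetilde H_*(\Delta_R;\Q)\ne0\).
\end{corollary}

\begin{proof}
The group \(\Inn(R)\) is a quotient of the normal subgroup generated by \(R\). Its nonabelian chief factors are therefore alternating.
\end{proof}

\section*{Use of generative AI}
The arguments and the text of this paper were produced by an AI system. No computer calculations are used.

\end{document}
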